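# The average degree of edge chromatic critical graphs with small codegrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vizing conjectured that a $\Delta$-critical graph on $n$ vertices has average degree at least $\Delta-1+3/n$. We prove the conjecture for critical graphs of minimum degree at least $K$ in which any two vertices have at most $\lambda\Delta$ common neighbors, where $K$ and $\lambda>0$ are absolute constants. No relation between $n$ and $\Delta$ is assumed. Without the minimum degree condition, we find a subgraph of average degree greater than $\Delta-1$. This proves Goldberg's density conjecture for simple graphs with small codegrees.

**Keywords:** edge coloring, critical graphs, average degree, Kempe chains

## 1 Introduction

All graphs are finite and simple, and all colorings are proper edge colorings. A graph of maximum degree $\Delta$ is *class one* if it has a coloring with $\Delta$ colors, and *class two* otherwise. A class two graph is *$\Delta$-critical* if each proper subgraph has a coloring with $\Delta$ colors. Write $n$ for the order of $G$ and $\overline d(G)$ for its average degree. The following conjecture is due to Vizing [10].

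**Conjecture 1.1.** Every $\Delta$-critical graph $G$ satisfies $\overline d(G)\ge\Delta-1+3/n$.

The conjecture holds for $\Delta\le6$; see [7] and its references. Cao, Luo, Miao and Zhao [2] proved $\overline d(G)\ge6$ for $\Delta=7$. For general $\Delta$, Woodall [11] obtained the bound $\frac23(\Delta+1)$, and Cao and Chen [1] obtained $(1-o(1))\Delta$; see also [12]. Chen, Folz and Shan [3] recently proved the conjecture for large graphs with $\Delta\ge2\lfloor(n-1)/8\rfloor$.

We treat the opposite, locally sparse, end of the problem.

**Theorem 1.2.** There are constants $\lambda>0$ and $K$ with the following property. Let $G$ be a $\Delta$-critical graph in which any two vertices have at most $\lambda\Delta$ common neighbors. Then the vertices of degree at least $K$ induce a subgraph of average degree at least $\Delta-1+10^{-6}$. In particular, Conjecture 1.1 holds for $G$ if $\delta(G)\ge K$.

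The *deficiency* of a vertex $v$ is $k(v)=\Delta-d(v)$. Conjecture 1.1 says that the deficiencies sum to at most $n-3$. Call a vertex $y$ *$\lambda$-sparse* if each vertex of $N(y)\cup\{y\}$ has at most $\lambda\Delta$ common neighbors with every other vertex of $G$. Our main step applies to all critical graphs.

**Theorem 1.3.** For every $\varepsilon>0$ there are $\lambda>0$ and $K$ such that, in every $\Delta$-critical graph, the $\lambda$-sparse vertices $y$ with $K\le d(y)\le\Delta-2$ have total deficiency at most $\varepsilon n$.

The authors of [2] pointed out an obstacle to Conjecture 1.1. It consists of graphs with degrees $(\Delta-1)/2$ and $\Delta$ that have average degree exactly $\Delta-1$ and satisfy all the adjacency lemmas then known. Theorem 1.3 shows that such graphs are not critical when their codegrees are small.

We write $a\ll b$ if $a>0$ is sufficiently small in terms of $b$. If a critical graph has a $\lambda$-sparse vertex, then $\lambda\Delta\ge1$. Thus $\Delta$ is large whenever $\lambda$ is small.

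## 2 Lemmas

### 2.1 Old lemmas

**Lemma 2.1** (Vizing; see [9]). A class two graph of maximum degree $\Delta$ has a $\Delta$-critical subgraph.

**Lemma 2.2** (Cao and Chen [1]). For every $\varepsilon>0$ and all sufficiently large $\Delta$, every $\Delta$-critical graph has average degree at least $(1-\varepsilon)\Delta$.

### 2.2 New lemmas

In the next three lemmas $G$ is $\Delta$-critical. Their proofs are in Section 5.

**Lemma 2.3.** If $\lambda$ is sufficiently small and every vertex is $\lambda$-sparse, then at most $(1-10^{-5})n$ vertices have degree $\Delta-1$.

Given $K$, let $m(x)$ be the number of neighbors $u$ of $x$ with $2\le k(u)<K$.

**Lemma 2.4.** Let $\lambda\ll\varepsilon,1/K$, and let $y$ be $\lambda$-sparse with $2\le k(y)<K$. Then there is a nonempty set $Z\subseteq N(y)$ such that $m(z)\le\varepsilon|Z|$ for every $z\in Z$.

Let $h(x)$ be the sum of $k(u)$ over the neighbors $u$ of $x$ with $k(u)\ge K$. A path $uxv$, directed from $u$ to $v$, has *weight* $k(u)/d(u)$. It is *$\xi$-thin* if
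$$k(u)\ge K,\qquad h(x)\le\xi d(u)\Delta,\qquad |N(u)\cap N(v)|\le\xi d(u).$$
Let $\Lambda_\xi(v,d)$ be the total weight of the $\xi$-thin paths $uxv$ with $d(u)\ge d$. A path $yxv$ is *$(\xi,\rho)$-light* if it is $\xi$-thin and $\Lambda_\xi(v,d(y))<2\rho\Delta$.

**Lemma 2.5.** Let
$$\lambda\ll 1/K\ll\xi_2\ll\rho_2\ll\kappa\ll\tau\ll\rho_1\ll1,\qquad \xi_1=3\tau .$$
Let $y$ be $\lambda$-sparse, with $k(y)\ge K$ and $d=d(y)\ge K$. Then one of the following holds.

(a) At least $d\Delta/2$ paths starting at $y$ are $(\xi_1,\rho_1)$-light.

(b) At least $\tau\kappa d\Delta/10$ paths starting at $y$ are $(\xi_2,\rho_2)$-light.

(c) We have $k(y)\le\kappa\Delta$, and at least $\tau\Delta/4$ neighbors $x$ of $y$ satisfy
$$\sum_{u\in N(x),\ K\le k(u)\le\kappa\Delta}k(u)\le\frac{1200\kappa\Delta}{\tau}.$$

## 3 The average degree of critical graphs with small codegrees

### 3.1 Main result

**Proof of Theorem 1.3.** Choose constants as in Lemma 2.5, with $\rho_1\ll\varepsilon$. Apply Lemma 2.4 with $\varepsilon/(4K)$ in place of $\varepsilon$. Each vertex $y$ counted in the theorem sends out a charge of $k(y)$, using one applicable rule.

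**R1.** If $k(y)<K$, it divides the charge equally among the vertices of the set $Z$ in Lemma 2.4.

**R2.** If Lemma 2.5(a) holds, it sends equal amounts along the paths in (a) to their last vertices.

**R3.** If Lemma 2.5(b) holds, it does the same with the paths in (b).

**R4.** If Lemma 2.5(c) holds, it divides the charge equally among the neighbors in (c).

We bound the charge received by a vertex $v$.

(I) Under R1 there are at most $m(v)$ senders, and each sends at most $\varepsilon/(4m(v))$. So $v$ receives at most $\varepsilon/4$.

(II) Under R2 a path carries at most $2/\Delta$ times its weight. Let $y$ have least degree among the vertices that send to $v$ by this rule. Every path carrying charge to $v$ is counted in $\Lambda_{\xi_1}(v,d(y))<2\rho_1\Delta$. So $v$ receives at most $4\rho_1$.

(III) In the same way, $v$ receives at most $20\rho_2/(\tau\kappa)$ under R3.

(IV) Under R4, $v$ receives at most $4800\kappa/\tau^2$.

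These amounts sum to at most $\varepsilon$, so the total charge is at most $\varepsilon n$. ∎

**Proof of Theorem 1.2.** Take $K$ from Theorem 1.3 with $\varepsilon=10^{-6}$, and take $\lambda$ sufficiently small. Let $L$ be the set of vertices of degree less than $K$. By Lemma 2.2, $|L|\le\varepsilon n/K$. Lemma 2.3 and Theorem 1.3 give
$$\sum_{v\notin L}\bigl(\Delta-d_{G-L}(v)\bigr)\le(1-10^{-5})n+\varepsilon n+K|L|\le(1-10^{-6})(n-|L|).$$
This is the first assertion. The second follows because $n>\Delta\ge1/\lambda$. ∎

### 3.2 Concluding remarks

We have not proved Conjecture 1.1 in full. Two features remain to be handled: pairs of vertices with many common neighbors, and vertices of bounded degree.

Some sparseness condition is necessary in Theorem 1.3. For even $\Delta$, delete $\Delta/2-1$ edges at one vertex of $K_{\Delta+1}$. The resulting graph is critical by Plantholt's theorem [8], and that vertex alone has deficiency about $n/2$.

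## 4 Applications to graphs of density at most $\Delta-1$

Let $\Gamma(G)$ be the maximum of $2|E(H)|/(|V(H)|-1)$ over subgraphs $H$ of odd order at least three. Goldberg [6] conjectured that every multigraph with $\Gamma\le\Delta-1$ has chromatic index $\Delta$. See [4] for $\Delta\le5$.

**Theorem 4.1.** Let $\lambda$ be as in Theorem 1.2. Let $G$ be a graph of maximum degree $\Delta$ in which any two vertices have at most $\lambda\Delta$ common neighbors. If every subgraph of $G$ has average degree at most $\Delta-1$, then $G$ is class one. In particular, $G$ is class one if $\Gamma(G)\le\Delta-1$.

**Proof.** If $G$ is class two, then Lemma 2.1 and Theorem 1.2 give a subgraph $H$ with $\overline d(H)>\Delta-1$. Also $\Gamma(G)\ge\overline d(H)$. This is immediate when $H$ has odd order, and otherwise it follows by deleting a vertex of minimum degree from $H$. ∎

Theorem 4.1 has no minimum degree condition. For example, it covers all graphs without 4-cycles whose maximum degree is sufficiently large.

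## 5 Proofs of new lemmas

Unless stated otherwise, colorings use $C=\{1,\dots,\Delta\}$. For a coloring $\varphi$, let $\bar\varphi(v)$ be the set of colors missing at $v$, and let $E_S$ be the graph formed by the edges with colors in $S$. Two colorings *agree outside $S$* if each color not in $S$ has the same color class in both. Recolorings that use disjoint sets of colors can be carried out independently.

An *$(a,b)$-chain* is a component of $E_{\{a,b\}}$, possibly a single vertex. An *$(a,b)$-swap at $u$* interchanges $a$ and $b$ on the chain containing $u$; it does nothing if $a=b$. If $u$ misses $a$, then $u$ is an end of this chain, and it misses $b$ after the swap.

We use the following part of Vizing's fan lemma; see [9].

**Lemma 5.1.** Suppose that $H$ has no coloring from a color set $S$, and that $\varphi$ colors $H-yz$ from $S$.

(1) If $\alpha\in\bar\varphi(y)$ and $\beta\in\bar\varphi(z)$, then $\alpha\ne\beta$, and $y,z$ are the ends of one $(\alpha,\beta)$-chain.

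(2) If $\varphi(zu)\in\bar\varphi(y)$, then $\bar\varphi(u)$ is disjoint from $\bar\varphi(y)\cup\bar\varphi(z)$.

### 5.1 Recoloring lemmas

Throughout, $G$ is $\Delta$-critical. The first lemma is a random version of the usual balancing argument for Kempe chains.

**Lemma 5.2.** Let $U\subseteq V(G)$, and choose a coloring of $G-e$ uniformly at random. Let $n_a$ be the number of vertices of $U$ missing $a$, and put $s=\sum_an_a$. Then $\mathbb E\sum_an_a^2\le s^2/\Delta+2s$.

**Proof.** Condition on the coloring up to $(a,b)$-swaps. Then $n_a-n_b$ is a sum of independent symmetric terms, one for each nontrivial $(a,b)$-path. Each term has absolute value at most the number of ends of that path in $U$. Hence $\mathbb E(n_a-n_b)^2\le2\mathbb E(n_a+n_b)$. Now sum over $a$ and $b$. ∎

Let $\varphi$ color $G-yz$. A neighbor $x$ of $y$ is *$S$-reachable* if some coloring of $G-yx$ agrees with $\varphi$ outside $S$. For $\alpha\in\bar\varphi(y)$, a vertex $u\ne y$ is *$\alpha$-bound* if it is the other end of an $(\alpha,a)$-chain from $y$, for some $a$. At most $\Delta$ vertices are $\alpha$-bound. The *$c$-neighbor* of $y$ is the vertex joined to it by an edge of color $c$.

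**Lemma 5.3.** Let $\varphi$ color $G-yz$, let $\alpha,\alpha'\in\bar\varphi(y)$ be distinct, and let $\beta\in\bar\varphi(z)$. Suppose that $c=\varphi(zu)\notin\bar\varphi(y)$ and $a\in\bar\varphi(u)$. Then one of the following holds.

(1) The $c$-neighbor of $y$ is $\{\alpha,\beta,c\}$-reachable.

(2) The $(\alpha',a)$-chain from $y$ ends at $u$, and the $a$-neighbor of $y$ is $\{\alpha,\beta,c,a\}$-reachable.

**Proof.** Let $x$ and $w$ be the $c$-neighbor and the $\beta$-neighbor of $y$. If $a\in\{\alpha,\beta\}$, then Lemma 5.1(2) shows that $E_{\{\alpha,\beta,c\}}-yx+yz$ is 3-colorable, giving (1). So assume that $a\notin\{\alpha,\beta\}$ and that (1) fails.

Uncolor $yx$ and $yw$. The $(\beta,c)$-chain from $z$ ends at $w$, since otherwise swapping it lets us color $yz$ and $yw$. Swap it. Now $z,w,x$ all miss $c$, and $zu$ has color $\beta$. For the same reason, the $(\alpha,c)$-chain from $z$ now ends at $w$. Make an $(\alpha,c)$-swap at $x$, and color $yx$ with $\alpha$ and $yw$ with $c$.

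In this coloring of $G-yz$, the color $\beta$ of $zu$ is missing at $y$, and $z$ misses $c$. By Lemma 5.1(2), $a$ is present at $y$. The $(\alpha',a)$-chain from $u$ ends at $y$, since otherwise swapping it contradicts Lemma 5.1(2). These two color classes are the same as in $\varphi$.

Finally, delete the edge of color $a$ at $y$. By Lemma 5.1(2), we can recolor the classes $\beta,c,a$ so as to include $yz$. This gives (2). ∎

As $u$ varies, each neighbor of $y$ arises at most once from (1) and at most once from (2).

**Lemma 5.4.** Let $\varphi$ color $G-yz$, and let $\alpha_1,\alpha_2\in\bar\varphi(y)$ be distinct. For $i=1,2$, let $yx_iu_i$ be a path, where $f_1=x_1u_1$ and $f_2=x_2u_2$ are distinct edges of the same color $c\notin\{\alpha_1,\alpha_2\}$. Let $q_i\in\bar\varphi(u_i)\setminus\{\alpha_1,\alpha_2\}$, and suppose that the $(q_i,\alpha_j)$-chain from $u_i$ avoids $y$ for all $i,j$. Put $T=\{c,\alpha_1,\alpha_2,q_1,q_2\}$, and suppose that neither edge $yx_i$ lies in $E_T$.

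Then $E_T-f_i+yx_i$ is $|T|$-colorable for some $i$.

**Proof.** By swaps avoiding $y$, make $u_2$ miss $\alpha_2$ and make $u_1$ miss $\alpha_1$. If $q_1=q_2$, instead make both miss $\alpha_2$.

Suppose that after deleting $f_i$, the $(c,\alpha_2)$-chain from $y$ does not end at $x_i$. Swapping it makes $c$ missing at both $y$ and $x_i$, and we are done. So we may assume that, with no edge deleted, this chain traverses each $f_i$ from $x_i$ to $u_i$. Then $u_2$ is its end and $u_1$ is an inner vertex. In particular, $u_1$ does not miss $\alpha_2$, so it misses $\alpha_1$.

Uncolor $f_1$ and swap the part of the chain from $u_1$ to $u_2$. The edge $f_2$ gets color $\alpha_2$. If the $(c,\alpha_1)$-chain from $y$ does not end at $x_1$, swap it and color $yx_1$ with $c$. Otherwise make a $(c,\alpha_1)$-swap at $u_1$, which avoids $y$ and $x_1$. Then color $f_1$ with $c$, delete $f_2$, and color $yx_2$ with $\alpha_2$. ∎

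**Lemma 5.5.** Let $yxu$ be a path in a graph $H$, and let $\psi$ color $H-yx$. Suppose that $\psi(xu)\in T$ and that $E_T-xu+yx$ is $|T|$-colorable. If $y$ and $u$ both miss a color $\alpha\notin T$, and $x$ misses a color $b\notin T$, then $H$ can be colored from the same color set.

**Proof.** Suppose not. By Lemma 5.1(1), the $(\alpha,b)$-chain from $x$ ends at $y$. After an $(\alpha,b)$-swap at $u$, we can give $xu$ the color $b$ and use $T$ on $E_T-xu+yx$. This colors $H$. ∎

A *fork on $yzv$* in a colored graph consists of distinct vertices $y,z,v,x_1,x_2,u_1,u_2$, colored edges $zv,vx_1,vx_2,x_1u_1,x_2u_2$, and a set $A$ of ten colors, such that:

- the edges $x_1u_1$ and $x_2u_2$ have distinct colors in $A$;
- no other edge at $u_1$ or $u_2$ has a color in $A$;
- none of $zv,vx_1,vx_2$ has a color in $A$.

The *palette* of the fork consists of $A$ and the colors of $zv,vx_1,vx_2$.

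The next lemma is a variant of the fork lemma of Cao and Chen [1]. We need it for graphs that are not critical, so we give a proof. Its second half uses the method of uncoloring a subgraph and following the missing colors, as in Cranston and Rabern [5].

**Lemma 5.6.** Suppose that $yz$ is uncolored, and that there is a fork on $yzv$ whose palette $P$ is missing at $y$. If $z$ misses a color $\beta\notin P$, then $H=E_{P\cup\{\beta\}}+yz$ is $(|P|+1)$-colorable.

**Proof.** Suppose not, and work in $H$. By Lemma 5.1, $z$ misses only $\beta$, and every $(\beta,c)$-chain from $z$ ends at $y$. Let $\eta,g_i,c_i$ be the colors of $zv,vx_i,x_iu_i$. Call the other eight colors of $A$ *spare*.

*Step 1: making $u_1,u_2$ leaves.* If both $u_i$ miss $\sigma$, then to *clear $c$ using $\sigma$* is to swap the $(\sigma,c)$-chains at $u_1,u_2$, once each. Afterwards both vertices miss $c$.

Clear $\beta$ using a spare color. Then clear $\eta$ using $\beta$, and clear $\beta$ using a new spare color. None of these swaps meets $y$ or $z$, and none changes an edge of the fork. Both $u_i$ now miss $\beta$ and $\eta$.

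Next clear $g_1$ using $\beta$. If $vx_1$ keeps its color, clear $\beta$ using a new spare color. Otherwise $vx_1$ now has color $\beta$, and we proceed as follows.

1. Clear $\beta$ using $\eta$. This leaves $zv$ and $vx_1$ unchanged, since they lie on the chain from $z$.
2. Make a $(\beta,c_1)$-swap at $u_1$, followed by a $(\beta,\sigma)$-swap at $u_1$ for a new spare color $\sigma$. Now $vx_1$ has color $c_1$, which both $u_i$ miss, and $x_1u_1$ has color $\sigma$, which $u_2$ misses.
3. Clear $\eta$ using $\beta$, and clear $\beta$ using a new spare color.

Treat $vx_2$ in the same way. At most six spare colors are used in all.

Rename the current edge colors as before. The six colors $\beta,\eta,g_1,g_2,c_1,c_2$ are distinct, and $x_iu_i$ is the only edge at $u_i$ with one of these colors. Keep only these six classes and $yz$, and delete $u_1,u_2$. The resulting graph is not 6-colorable. By attaching new colored leaves, we may assume that $v$ misses no color and that $x_i$ misses only $c_i$.

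*Step 2: uncoloring the edges at $v$.* At $x_2$, make a $(c_2,\beta)$-swap and then a $(\beta,\eta)$-swap. At $x_1$, make a $(c_1,\beta)$-swap and then a $(\beta,g_1)$-swap. Uncolor $zv,vx_1,vx_2$, and write $1,2,3,4$ for $\beta,\eta,g_1,g_2$. The missing sets are
$$z:\{1,2\},\qquad x_1:\{1,3\},\qquad x_2:\{2,4\},\qquad v:\{1,2,4\},$$
and the only colored edge at $y$ has color 1. Three chains are now forced. In each case we list colors for $zv,vx_1,vx_2,yz$.

- The $(1,4)$-chain from $x_1$ ends at $z$. Otherwise swap it and use $1,4,2,2$.
- The $(1,4)$-chain from $y$ ends at $x_2$. Otherwise swap it and use $2,1,4,1$.
- The $(2,3)$-chain from $x_1$ ends at $v$. Otherwise swap it and use $1,2,4$ and the color remaining at $z$.

Swap the last two chains. Now each vertex of $W=\{z,x_1,x_2\}$ misses $\{1,2\}$, the vertex $v$ misses $\{1,3,4\}$, and the edge at $y$ has color 4.

*Step 3: completing the coloring.* Each of the five vertices of $W\cup\{v,y\}$ is an end of a nontrivial $(2,4)$-path. Call one of them *single* if the other end of its path is not among the five. At least one is single.

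Suppose that $p\in W$ is single, and swap its path. Write $W=\{p,q,r\}$, where the $(2,3)$-chain from $q$ does not end at $v$, and swap that chain. Color $vp,vq,vr$ with $4,3,1$. The color remaining at $z$ is not 4, so it can be used on $yz$.

Otherwise $v$ or $y$ is single. Choose $p\in W$ whose $(1,3)$-chain ends outside $W$, and swap this chain. Now $p$ misses 3, and the $(2,4)$-chains have not changed.

If $v$ is single, swap its path. Color $vp$ with 3 and the other two edges at $v$ with 1 and 2. Again the color remaining at $z$ is not 4.

If $y$ is single, write $W=\{p,q,r\}$, where the $(2,4)$-path from $q$ does not end at $v$, and swap that path. We can color $vp,vq,vr$ with $3,4,1$. If this would leave 4 at $z$, first swap the path from $y$.

In every case $yz$ can also be colored, a contradiction. ∎

### 5.2 Proof of Lemma 2.3

Suppose that fewer than $10^{-5}n$ vertices have degree different from $\Delta-1$. Call a vertex *good* if it has degree $\Delta-1$ and has at most $\Delta/100$ neighbors of other degrees. Call it *very good* if, in addition, at most $\Delta/100$ of its neighbors are not good. Counting edges shows that at most $101^2\cdot10^{-5}n<0.11n$ vertices are not very good. Hence some edge $yz$ has both ends very good.

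By Lemma 5.2, there is a coloring $\varphi$ of $G-yz$ in which each color is missing at $O(\sqrt\Delta)$ of the vertices of degree $\Delta-1$ in $N(y)\cup N(z)$. Write $\bar\varphi(y)=\{\alpha_0,\alpha_1\}$ and $\bar\varphi(z)=\{\beta_0,\beta_1\}$.

Apply Lemma 5.3 with $(\alpha,\alpha',\beta)=(\alpha_0,\alpha_1,\beta_0)$ to the neighbors of $z$ of degree $\Delta-1$. It gives at least $0.48\Delta$ neighbors of $y$, each reachable with a set of at most four colors. These sets avoid $\alpha_1$. They also avoid $\beta_1$, since the $(\alpha_1,\beta_1)$-chain from $y$ ends at $z$.

Each $\alpha_1$-bound vertex has at most $\lambda\Delta$ neighbors in $N(y)$. So one of these reachable vertices, say $w$, is good and has at most $\Delta/100$ neighbors that are $\alpha_1$-bound. Let $S$ be its color set and $\psi$ the corresponding coloring of $G-yw$. At most four further vertices are $\alpha_1$-bound in $\psi$. Also, each of $y,w$ misses a color of $S$ in $\psi$.

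Apply Lemma 5.3 to $\psi$, again with $\alpha'=\alpha_1$. Outcome (1) holds for the neighbors of $w$ that are not bound. Thus at least $0.97\Delta$ neighbors $x$ of $y$ satisfy $\varphi(yx)\notin S\cup\{\beta_1\}$ and are $(S\cup\{\varphi(yx)\})$-reachable from $\varphi$. At least $0.95\Delta$ of them miss, in $\varphi$, a color $a\notin S\cup\{\alpha_1,\beta_1\}$. For each such $x$, Lemma 5.1(1) shows that the $(\alpha_1,a)$-chain from $y$ in $\varphi$ ends at $x$. In particular, these colors $a$ are distinct.

The same holds with $y$ and $z$ interchanged. Since $|N(y)\cap N(z)|\le\lambda\Delta$, there are a color $a$ and distinct vertices $x\in N(y)\setminus\{z\}$ and $x'\in N(z)\setminus\{y\}$, both missing $a$, such that:

- the $(\alpha_1,a)$-chain from $y$ ends at $x$;
- $G-zx'$ has a coloring with the same classes $\alpha_1,\beta_1,a$ as $\varphi$.

Make an $(\alpha_1,a)$-swap at $x'$ in both colorings. It avoids $y$. By Lemma 5.1(1), the resulting $(\alpha_1,\beta_1)$-chain from $z$ ends both at $y$ and at $x'$, a contradiction. ∎

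### 5.3 Proof of Lemma 2.4

Suppose that no set $Z$ has the stated property. Implicit constants in this proof depend on $K$ and $\varepsilon$. A *spur* is a pair $(x,u)$ such that $yxu$ is a path and $2\le k(u)<K$. For a coloring, let $n_{x,a}$ count the spurs $(x,u)$ for which $u$ misses $a$.

*Choosing the uncolored edge.* Some $z_0\in N(y)$ has $m(z_0)>\varepsilon d(y)$. By Lemma 5.2 and the Cauchy–Schwarz inequality, $G-yz_0$ has a coloring with
$$\sum_{x\in N(y)}\max_a n_{x,a}=O(\Delta^{3/2}).\tag{1}$$
Fix a color $\alpha_0$ missing at $y$. By Lemma 5.3, at least $\varepsilon\Delta/5$ neighbors of $y$ are reachable with at most four colors, none equal to $\alpha_0$. By sparseness, at least $\varepsilon\Delta/10$ of them have at most $10\lambda\Delta/\varepsilon$ neighbors that are $\alpha_0$-bound. By our assumption, one of these vertices, say $z$, has $m(z)>\varepsilon^2\Delta/10$.

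Let $\varphi$ be the corresponding coloring of $G-yz$. At most four classes have changed, so (1) still holds, and at most four more vertices are $\alpha_0$-bound. Put $F=\bar\varphi(y)$, so that $3\le|F|\le K$, and fix $\beta\in\bar\varphi(z)$.

At least $\varepsilon^2\Delta/20$ spurs $(z,u)$ have $\varphi(zu)\notin F$ and $u$ not $\alpha_0$-bound. For each, choose a color $a\ne\beta$ missing at $u$. Give the spur type $a$ if $a\in F$, and type $\alpha_0$ otherwise. Keep the spurs of a most frequent type, and rename that type $\alpha_0$.

We obtain a set $X\subseteq N(y)$ with $|X|=\Omega(\Delta)$. Each $x\in X$ has an associated vertex $u_x$ and color $a_x\in\bar\varphi(u_x)$ such that:

- the edges $yx$ and $zu_x$ have the same color $r_x$;
- either $a_x=\alpha_0$, or $a_x\notin F\cup\{\beta\}$ and the $(a_x,\alpha_0)$-chain from $u_x$ avoids $y$.

*Choosing two spurs.* Fix distinct $\alpha_1,\alpha_2\in F\setminus\{\alpha_0\}$. At least half of the vertices $x\in X$ have $m(x)>\varepsilon|X|/2$. So there are $\Omega(\Delta^2)$ spurs $(x,u)$ with $x\in X$. Discard such a spur in each of the following cases.

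- The vertex $u$ misses a color of $F\cup\{\beta,r_x,a_x\}$, or $xu$ has one of these colors.
- We have $u=z$, or $u$ is an end of a chain that contains $y$ or $z$ and has one of its two colors in $\{\beta,\alpha_1,\alpha_2\}$.

By (1) and sparseness, only $O(\Delta^{3/2}+\lambda\Delta^2)$ spurs are discarded. For each remaining spur choose distinct colors $p,q\in\bar\varphi(u)$.

Partition $C$ into $C_1\supseteq\{\alpha_0,\beta\}$ and $C_2\supseteq\{\alpha_1,\alpha_2\}$, placing the other colors independently at random. With probability at least $1/32$, a remaining spur satisfies
$$r_x,a_x,p\in C_1\qquad\text{and}\qquad\varphi(xu),q\in C_2.$$
For some partition, two such spurs therefore have distinct edges of the same color. By Lemma 5.4, one of them, say $(x,u)$, has a set $T\subseteq C_2$ containing $\varphi(xu)$ for which $E_T-xu+yx$ is $|T|$-colorable.

*Moving the uncolored edge.* Starting from $\varphi$, make a $(p,\beta)$-swap at $u$ and an $(a_x,\alpha_0)$-swap at $u_x$. Then swap every $(\alpha_0,\beta)$-chain except the one joining $y$ to $z$. Now $u$ misses $\alpha_0$ and $u_x$ misses $\beta$. Recolor $zu_x$ with $\beta$, uncolor $yx$, and color $yz$ with $r_x$.

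Only colors in $C_1$ have been used. In the new coloring of $G-yx$, both $y$ and $u$ miss $\alpha_0$, and $x$ misses $r_x$. Lemma 5.5 colors $G$, a contradiction. ∎

### 5.4 Proof of Lemma 2.5

Let $(\xi,\rho)$ denote either of the pairs $(\xi_i,\rho_i)$. For $x\in N(y)$, sparseness gives
$$\sum_{v\in N(x)\setminus\{y\}}\bigl(|N(y)\cap N(v)|-1\bigr)\le d\lambda\Delta.$$
Since $\xi d\ge2$, it follows that
$$\bigl|\{v\in N(x)\setminus\{y\}:|N(y)\cap N(v)|>\xi d\}\bigr|\le2\lambda\Delta/\xi.\tag{2}$$

**Random branches.** Call $v$ *loaded* if $\Lambda_\xi(v,d)\ge2\rho\Delta$. For such a vertex, consider the paths $uxv$ counted in $\Lambda_\xi(v,d)$. Discard all those through $x$ whenever their total weight is less than $\rho$. Weight at least $\rho\Delta$ remains.

A *random branch* $(x,u)$ at $v$ is a remaining path, chosen with probability proportional to its weight. Given a coloring, a *random hole* of $u$ is a uniformly chosen missing color. If $u$ is an end of the uncolored edge, we choose from a fixed set of $k(u)$ missing colors.

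The total weight through one vertex $x$ is at most $\xi\Delta$, as thinness for a vertex $u$ of least degree shows. Hence any specified values of a random branch $(x,u)$ and a random hole $a$ of $u$ satisfy
$$\Pr(x,u,a)\le\frac1{\rho d\Delta},\qquad\Pr(u,a)\le\frac\xi{\rho\Delta},\qquad\Pr(x),\Pr(u)\le\frac\xi\rho.\tag{3}$$
Also
$$\Pr(u,a\mid x)\le\frac1{\max\{\rho d(u),k(u)\}}\le\frac2{\rho\Delta}.\tag{4}$$

Let $q_v$ be the probability that two independent branches at $v$ have edges $x_1u_1$ and $x_2u_2$ of the same color. Put $\zeta=1/K+2\xi/\rho$.

**Claim A.** For a uniformly random coloring of $G-yz$, we have $\mathbb E q_v\le\zeta$.

**Proof.** Choose two branches and a random hole $a$ of $u_1$. Suppose that both edges have color $c$, and consider the $(a,c)$-chain from $u_1$.

Given the coloring and the second branch, each $a$ allows at most two vertices $u_1$ for which this chain contains $u_2$. By (3), this case has probability at most $2\xi/\rho$.

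In the other case, swap the chain. The new colors of the two edges are $a$ and $c$. So for fixed branches, the new coloring determines both the old coloring and $a$. This case has probability at most $1/k(u_1)\le1/K$. ∎

By Markov's inequality, for each $z\in N(y)$ we can fix a coloring $\varphi_z$ of $G-yz$ such that
$$\sum_{\text{loaded }v\in N(z)}q_v\le3\zeta\Delta\quad\text{for }(\xi_1,\rho_1),\qquad
\sum_{yxv:\ v\text{ loaded}}q_v\le3\zeta d\Delta\quad\text{for }(\xi_2,\rho_2).\tag{5}$$
In Claims B–D, fix $z$ and write $\varphi=\varphi_z$ and $F=\bar\varphi(y)$.

**Keys.** A *key* for $x\in N(y)\setminus\{z\}$ is a color set $T$, not containing $\varphi(yx)$, with the following property. For every matching $M$ of $G$ that shares no edge with $E_T$ and does not cover $x$, the graph $E_T\cup M\cup\{yx\}$ is $(|T|+1)$-colorable.

Call $x$ *strong* if every set of at most 200 colors is disjoint from some key for $x$ of size at most 50. Otherwise call $x$ *weak*, and let $W$ be the set of weak neighbors. For $x\in W$, fix a set $X_x$ of at most 201 colors that contains $\varphi(yx)$ and meets every key for $x$ of size at most 50.

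**Claim B.** Let $D$ be a set of at most three strong neighbors. No coloring of $G-\{yx:x\in D\}$ agrees with $\varphi$ outside a set $S$ of at most 50 colors.

**Proof.** Suppose that one does. Choose keys for the vertices of $D$ that are disjoint from $S$ and from each other. We restore the edges $yx$ one at a time.

Since $\varphi(yx)\in S$, the vertex $x$ misses a color belonging to $S$ or to a previously used key. Apply the key for $x$ with $M$ equal to the current class of that color. This restores $yx$ and leaves the classes of the later keys unchanged. In the end we have colored $G$, a contradiction. ∎

**Claim C.** For every $s>0$, at least half of the vertices $x\in W$ satisfy
$$\sum_{u\in N(x),\ K\le k(u)\le s}k(u)\le\frac{600(\lambda\Delta+s)d}{|W|}.$$

**Proof.** By averaging, choose distinct $\alpha_0,\alpha_1,\alpha_2\in F$ that avoid $X_x$ for all $x$ in a set $W'$ with $|W'|\ge0.9|W|$. There are at most $3d$ nontrivial $(\alpha_j,a)$-chains from $y$. Call $u\ne y$ *tied* if it is the other end of at least $k(u)/2$ of them. The tied vertices have total deficiency at most $6d$. By sparseness, they contribute at most $6d\lambda\Delta$ in all to the displayed sums.

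Consider pairs $(x,u)$ in which $x\in W'$, the vertex $u\in N(x)\setminus\{y\}$ is not tied, $k(u)\ge K$, and $\varphi(xu)\notin X_x\cup\{\alpha_0,\alpha_1,\alpha_2\}$. Each such $u$ has more than $K/2$ missing colors $a$ for which all three $(a,\alpha_j)$-chains from $u$ avoid $y$. Call these colors *usable*.

Suppose that two such pairs have distinct edges of the same color. Choose usable colors $p_i,q_i$ at $u_i$, all distinct and outside $X_{x_1}\cup X_{x_2}\cup\{\alpha_0,\alpha_1,\alpha_2\}$. Let $T$ and $i$ be given by Lemma 5.4. A $(p_i,\alpha_0)$-swap at $u_i$, followed by Lemma 5.5, shows that $T\cup\{p_i,\alpha_0\}$ is a key for $x_i$. Here $b$ is the color given to $M$. This key avoids $X_{x_i}$, a contradiction.

Likewise, no such edge has a color $c\in F$, since then Lemma 5.5 applies with $T=\{c\}$. So there are at most $2d$ such pairs. At most $205d$ further pairs have $u=y$ or an excluded color. The displayed sums therefore total at most $210(\lambda\Delta+s)d$ over $W'$, and the claim follows by averaging. ∎

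The next claim finds a fork beyond a loaded vertex.

**Claim D.** Let $B\subseteq C\setminus F$. Let $\mathcal P$ be a nonempty family of paths $ywv$ such that $v$ is loaded and $\varphi(wv)\notin B$. Suppose that:

- each vertex $w$ that occurs is the middle of at least $\theta\Delta$ of these paths, and is assigned a set $X(w)$ of at most 201 colors;
- each vertex $v$ is the end of at most $p|\mathcal P|$ of these paths.

Let $\bar q$ be the average of $q_v$ over $\mathcal P$. Suppose that
$$\frac1K+\frac\xi\rho+\sqrt{\bar q}+\frac\lambda{\theta\rho}+\frac{|B|\Delta p}{\rho^2d}\tag{6}$$
is less than a sufficiently small absolute constant.

Then there are a path $ywv\in\mathcal P$, a set $T$ of at most 43 colors disjoint from $X(w)$, and a coloring of $G-yz$ with the following properties. It agrees with $\varphi$ outside $T$ and on all edges at $y$. It has a fork on $ywv$ whose palette lies in $T\setminus B$ and whose set $A$ lies in $F$.

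**Proof.** Choose $ywv\in\mathcal P$ uniformly. Make the following choices twice, independently, once for each branch of the fork.

- Choose a random branch $(x,u)$ at $v$. Choose a second branch $(x,u')$ independently, conditional on the same $x$.
- Choose independent random holes $a$ of $u$ and $a'$ of $u'$, and nine further random holes of $u$.
- Choose independent uniform colors $\alpha,\alpha',\alpha''$ from $F$.

Write $g=\varphi(vx)$, $c=\varphi(xu)$ and $c'=\varphi(xu')$. Subscripts 1 and 2 distinguish the two sets of choices. Also choose eight independent uniform colors $\sigma_1,\dots,\sigma_8$ from $F$. Together with $\varphi(wv)$, we have listed 43 colors. Let $T$ be the set they form.

Call the choice *generic* if:

- the vertices $y,w,v,x_1,x_2,u_1,u_2$ are distinct, and no $u_i$ or $u_i'$ is $y$ or $z$;
- the listed colors avoid $X(w)$ and are distinct, except that $c_i=c_i'$ when $u_i=u_i'$.

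Each hole, and each color drawn from $F$, is uniform over at least $K$ values. Given $w$ and $v$, each of $c_i,c_i'$ takes any fixed value with probability at most $\sqrt{q_v}$. Together with (3), this shows that the choice fails to be generic with probability $O(1/K+\xi/\rho+\sqrt{\bar q}+1/(\theta\Delta))$. Note that $1/\Delta\le\lambda$. All failures counted below concern generic choices.

*Recoloring each branch.* For colors $r,s$, at least one of which is in $F$, let $[r,s]$ be the operation that swaps every $(r,s)$-chain not containing $y$. The chain containing $y$ has at most one end other than $y$. Call that end the *exception*. Any other vertex different from $y$ that misses $r$ lies on a swapped chain, and so misses $s$ afterwards. The result of a sequence of these operations depends only on the sequence of colors.

If $g\in B$, apply
$$[a',\alpha],\quad[\alpha,c'],\quad[c',\alpha'],\quad[\alpha',g].$$
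Suppose that $u'$ is never the exception. Then $xu'$ now has color $\alpha$, the vertex $u'$ misses $g$, and $vx$ has color $\alpha'$ or $g$. In the latter case also apply $[g,\alpha]$. The chain from $u'$ begins $u'xv$, so $vx$ gets color $\alpha$ unless $u'$ is the exception.

Next, whether or not $g\in B$, apply $[a,\alpha'']$ and then $[\alpha'',c^*]$, where $c^*$ is the current color of $xu$. If $u$ is not the exception in either operation, then $xu$ gets color $\alpha''$, and $vx$ keeps a color outside $B$.

The two branches use disjoint sets of colors, so their operations do not interfere. Condition on the colors drawn from $F$. A branch can fail in three ways.

(i) *We have $g\in B$, and $u'$ is the exception in one of the first five operations.* Each of the at most $|B|\Delta^2$ triples $(g,c',a')$ gives at most five possible vertices $u'$. The colors $c'$ and $g$ then determine $x$ and $v$. By (3), this has probability at most $5|B|\Delta p/(\rho d)$.

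(ii) *We have $g\in B$ and $u=u'$, and $u$ is the exception in one of the last two operations.* Each quadruple $(g,c',a',a)$ gives at most four possible vertices $u$, allowing for the optional fifth operation. By (3) and (4), this has probability at most $8|B|\Delta p/(\rho^2d)$.

(iii) *In any other case, $u$ is the exception in one of the last two operations.* Here $c^*=c$, and the classes $a,\alpha'',c$ were untouched before these operations. The first operation has at most one exception for each $a$, which gives probability at most $\xi/\rho$. The second has no exception if $c\in F$. So it gives at most $d\Delta$ possible triples $(x,u,a)$. For each of them, sparseness gives $\Pr(w\ne x,\ v\in N(x))\le\lambda/\theta$. By (3), their total probability is at most $\lambda/(\theta\rho)$.

*Arranging the missing colors.* Put $A=\{\alpha_1'',\alpha_2'',\sigma_1,\dots,\sigma_8\}$. First for $i=1$ and then for $i=2$, pair the nine unused holes of $u_i$ with the nine colors of $A\setminus\{\alpha_i''\}$, and make the corresponding swaps at $u_i$. We require every swap to avoid $y$. We also require it to avoid $u_{3-i}$.

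Consider the swap for a hole $a$ and a color $b\in A$. The class $a$ is still that of $\varphi$. The class $b$ is determined by the choices for the other branch and the colors drawn from $F$. Condition on these and on $w,v$. For each $a$, at most four vertices are ends of the $(a,b)$-chains containing $y$ or $u_{3-i}$. By (3), the requirement fails with probability at most $4\xi/\rho$.

The total failure probability is at most a constant times (6), and hence is less than one. If nothing fails, then $x_iu_i$ has color $\alpha_i''$, and $u_i$ misses the rest of $A$. The edges $wv,vx_1,vx_2$ have colors outside $A\cup B$. This is the required fork. ∎

We finish the proof in two cases.

**Case 1: $|W|<\tau d$ for every coloring $\varphi_z$.** Use $(\xi_1,\rho_1)$. Fix $z$, and put $B=\{\varphi(yx):x\in W\}$.

Every color missing at $z$ lies in $B$. Indeed, we can move that color from its edge at $y$ to $yz$ and apply Claim B. Fix $\beta\in\bar\varphi(z)$.

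Suppose that $u\in N(z)\setminus\{y\}$ has $c=\varphi(zu)\notin B$ and misses a color $a\notin B$. Delete the edges of colors $c$ and $a$ at $y$. By Lemma 5.1(2), the classes $\beta,c,a$ can then be recolored to include $yz$, contrary to Claim B. So $c\in B$ or $a\in B$ for every such pair $(u,a)$, and
$$h(z)\le k(y)+2|B|\Delta\le3\tau d\Delta=\xi_1d\Delta.$$

Let $\mathcal P$ consist of the paths $yzv$ with $v$ loaded and $\varphi(zv)\notin B$. Suppose that $|\mathcal P|\ge\Delta/4$. Claim D applies with $X(z)=\{\beta\}$, $\theta=1/4$ and $p=4/\Delta$, since $\bar q\le12\zeta$ by (5).

In the resulting coloring, delete the edges at $y$ whose colors lie in the palette of the fork. There are at most three, and they lead to strong neighbors. Lemma 5.6 now lets us color $yz$, contrary to Claim B.

Hence $|\mathcal P|<\Delta/4$. By (2), the number of light paths $yzv$ is at least
$$\Delta-|B|-\Delta/4-2\lambda\Delta/\xi_1\ge\Delta/2.$$
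Summing over $z$ gives (a).

**Case 2: $|W|\ge\tau d$ for some coloring $\varphi=\varphi_z$.** If $k(y)\le\kappa\Delta$, then Claim C with $s=\kappa\Delta$ gives (c). So assume that $k(y)>\kappa\Delta$, and use $(\xi_2,\rho_2)$.

By Claim C with $s=\Delta$, at least $\tau d/2$ vertices $w\in W$ satisfy
$$h(w)\le1200\Delta/\tau\le\xi_2d\Delta,$$
where we have used $d\ge K$. If $w$ misses a color $\alpha\in F$, then $\{\alpha\}$ is a key for $w$. So $w$ misses at most 201 colors of $F$. By (2), each of these vertices $w$ is therefore the middle of at least $0.9\kappa\Delta$ thin paths $ywv$ with $\varphi(wv)\in F$.

Suppose that (b) fails. Then at least $\tau d/4$ of these vertices $w$ each have at least $\kappa\Delta/2$ such paths with $v$ loaded. Let $\mathcal P$ consist of these paths, so that $|\mathcal P|\ge\tau\kappa d\Delta/8$. By thinness and (5), Claim D applies with
$$B=C\setminus F,\qquad X(w)=X_w,\qquad\theta=\frac\kappa2,\qquad p=\frac{8\xi_2}{\tau\kappa\Delta},\qquad\bar q\le\frac{24\zeta}{\tau\kappa}.$$

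It gives a vertex $w\in W$, a set $T$ disjoint from $X_w$, and a recoloring of $E_T$ that has a fork whose palette is missing at $y$. Given a matching $M$ as in the definition of a key, give $M$ a new color and apply Lemma 5.6. This shows that $T$ is a key for $w$, contrary to the choice of $X_w$. Thus (b) holds. ∎

## References

[1] Y. Cao and G. Chen, On the average degree of edge chromatic critical graphs II, *J. Combin. Theory Ser. B* 145 (2020).

[2] Y. Cao, R. Luo, Z. Miao and Y. Zhao, The average degree of edge chromatic critical graphs with maximum degree seven, arXiv:2301.02140.

[3] G. Chen, F. Folz and S. Shan, A sharp form of the Overfull Conjecture, arXiv:2611.32763.

[4] G. Chen, Y. Ma, Y. Su and S. Wang, Average degrees of edge-$\Delta$-critical multigraphs, arXiv:2606.12271.

[5] D. W. Cranston and L. Rabern, Edge-coloring via fixable subgraphs, preprint, 2015.

[6] M. K. Goldberg, Edge-coloring of multigraphs: recoloring technique, *J. Graph Theory* 8 (1984).

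[7] R. Luo, L. Miao and Y. Zhao, The size of edge chromatic critical graphs with maximum degree 6, *J. Graph Theory* 60 (2009).

[8] M. Plantholt, The chromatic index of graphs with a spanning star, *J. Graph Theory* 5 (1981).

[9] M. Stiebitz, D. Scheide, B. Toft and L. M. Favrholdt, *Graph Edge Coloring: Vizing's Theorem and Goldberg's Conjecture*, Wiley, 2012.

[10] V. G. Vizing, Some unsolved problems in graph theory, *Uspekhi Mat. Nauk* 23 (1968).

[11] D. R. Woodall, The average degree of an edge-chromatic critical graph II, *J. Graph Theory* 56 (2007).

[12] Two lower bounds on the average degree of edge-chromatic critical graphs, arXiv:2612.42530.
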